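\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[plain]{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\fas}{fas}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\up}{up}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ind}[1]{\langle #1\rangle}
\newcommand{\Extend}{\textnormal{\textsc{Extend}}}
\newcommand{\Test}{\textnormal{\textsc{Test}}}
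\newcommand{\decproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Question:} #3\end{minipage}}\par\medskip}

\title{The parameterized complexity of making an oriented graph acyclic by small inversions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To invert a set of vertices in an oriented graph is to reverse every arc inside it. Bang-Jensen, Havet, H\"orsch, Rambaud, Reinald and Silva asked, for each fixed $p\geq 3$, whether deciding if $k$ inversions of size at most $p$ (resp.\ exactly $p$) can make an oriented graph acyclic is fixed-parameter tractable in $k$. We answer this question in all cases. For size at most $p$, the problem is fixed-parameter tractable when $p=3$ and $W[1]$-hard when $p\geq 4$. For size exactly $p$, it is $W[1]$-hard for every $p\geq 3$.

We also determine, for every $p$, the best ratio to which the minimum number of inversions of size at most $p$ can be approximated in fixed-parameter time. It is $\lfloor p/2\rfloor$: we give an algorithm with this ratio, and no smaller ratio is possible under the Exponential Time Hypothesis.

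Our algorithms are instances of a single theorem: for every superadditive cost on vertex sets, finding a cheapest way to make an oriented graph acyclic by inversions is fixed-parameter tractable in the total cost. This extends the theorem of Chen, Liu, Lu, O'Sullivan and Razgon on {\sc Feedback Arc Set}. The proof is self-contained and uses neither flows nor important separators.

\medskip
\noindent{\bf Keywords:} inversion; feedback arc set; fixed-parameter tractability; $W[1]$-hardness; parameterized approximation.
\end{abstract}

\section{Introduction}

The {\sc Feedback Arc Set} problem asks whether a digraph $D$ can be made acyclic by deleting at most $k$ arcs or, equivalently for oriented graphs, by reversing at most $k$ arcs. The least such $k$ is denoted by $\fas(D)$. The problem is NP-complete~\cite{Karp}. Whether it is {\bf fixed-parameter tractable} (FPT), that is, solvable in time $f(k)n^{O(1)}$, was for many years a central question of parameterized complexity. It was answered positively by Chen, Liu, Lu, O'Sullivan and Razgon~\cite{Chen}.

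Belkhechine, Bouaziz, Boudabbous and Pouzet~\cite{BBBP} introduced an operation that reverses many arcs at once. The {\bf inversion} of a set $X$ of vertices reverses each arc whose two ends lie in $X$. Deciding whether $k$ inversions can make an oriented graph acyclic is NP-complete for $k=1$, by Bang-Jensen, da Silva and Havet~\cite{BCH}, and for every fixed $k\geq1$, by Alon et al.~\cite{APSSW}. Positive results are known only for restricted inputs. The problem is FPT in $k$ on tournaments~\cite{APSSW}, and Antony et al.~\cite{ACJS} recently extended this to orientations of block graphs and of graphs of bounded treewidth.

Inversions of bounded size lie between these two settings. Let $\inv^{\leq p}(D)$ (resp.\ $\inv^{=p}(D)$) be the least number of sets of size at most $p$ (resp.\ exactly $p$) whose inversion makes $D$ acyclic. The first parameter is due to Yuster~\cite{Yuster}, and the second to Bang-Jensen, Havet, H\"orsch, Rambaud, Reinald and Silva~\cite{BHHRRS}, who considered the following problems for each fixed $p$.

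\decproblem{$(\leq p)$-Inversion}{An oriented graph $D$ and an integer $k$.}{Is $\inv^{\leq p}(D)\leq k$?}

\decproblem{$(=p)$-Inversion}{An oriented graph $D$ and an integer $k$.}{Is $\inv^{=p}(D)\leq k$?}

For $p=2$, both are {\sc Feedback Arc Set}. It is proved in~\cite{BHHRRS} that both are NP-complete for every $p\geq 3$, that they have polynomial kernels on tournaments, and that on general oriented graphs they become $W[1]$-hard when $k=1$ and $p$ is the parameter. The parameterization by $k$, which corresponds to the theorem of Chen et al., was left open.

\begin{problem}[{\cite[Problem 1.13]{BHHRRS}}]\label{pb:main}
For which fixed $p\geq 3$ are {\sc $(\leq p)$-Inversion} and {\sc $(=p)$-Inversion} FPT with parameter $k$?
\end{problem}

\subsection{Overview of the results}

\subsubsection{Exact complexity}

We solve Problem~\ref{pb:main} for all $p$. The two variants turn out to have different thresholds.

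\begin{theorem}\label{thm:dichotomy}
Let $p\geq 2$ be fixed, and take $k$ as the parameter.
\begin{enumerate}[label=(\roman*)]
\item {\sc $(\leq p)$-Inversion} is FPT if $p\leq 3$, and $W[1]$-hard if $p\geq 4$.
\item {\sc $(=p)$-Inversion} is FPT if $p=2$, and $W[1]$-hard if $p\geq 3$.
\end{enumerate}
\end{theorem}

The main part is the algorithm for $p=3$. This case is not a deletion problem in disguise. If we invert $\{a,b,c\}$ in order to reverse two arcs $ab$ and $ac$, then an arc $bc$ is reversed as well. This may create new cycles, which have to be destroyed by further inversions with side effects of their own.

\subsubsection{Approximation}

Since $\inv^{\leq p}(D)\leq\fas(D)\leq\binom p2\inv^{\leq p}(D)$, the algorithm of Chen et al.\ approximates $\inv^{\leq p}$ within a factor $\binom p2$ in FPT time. We determine the optimal factor.

\begin{theorem}\label{thm:approx}
Let $p\geq 2$ be an integer.
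\begin{enumerate}[label=(\roman*)]
\item There is an algorithm which, given an oriented graph $D$ of order $n$ with $\inv^{\leq p}(D)\leq k$, finds in time $f(pk)n^{O(1)}$ at most $\lfloor p/2\rfloor k$ sets of size at most $p$ whose inversion makes $D$ acyclic.
\item Let $p\geq 4$ and $\epsilon>0$ be fixed. Under the Exponential Time Hypothesis (ETH), no algorithm that is FPT in $k$ can distinguish $\inv^{\leq p}(D)\leq k$ from $\inv^{\leq p}(D)>(\lfloor p/2\rfloor-\epsilon)k$.
\end{enumerate}
\end{theorem}

The ratio $\lfloor p/2\rfloor$ equals $1$ precisely for $p\in\{2,3\}$, in accordance with Theorem~\ref{thm:dichotomy}(i).

\subsubsection{Superadditive costs}

Our algorithms come from a more general statement, in which different sets may have different prices. A {\bf superadditive cost} on $D$ is a function $c$ from the subsets of $V(D)$ to $\mathbb N\cup\{\infty\}$ such that $c(X)=0$ if and only if $|X|\leq 1$, and
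\[
c(X\cup Y)\geq c(X)+c(Y)\qquad\text{for all disjoint } X,Y\subseteq V(D).
\]
The cost of a family of sets is the sum of the costs of its members.

\begin{theorem}\label{thm:general}
There is an algorithm which, given an oriented graph $D$ of order $n$, an integer $m$, and an oracle for a superadditive cost on $D$, finds a family of cost at most $m$ whose inversion makes $D$ acyclic, or correctly reports that there is none. It runs in time $2^{2^{O(m\log m)}}n^{O(1)}$.
\end{theorem}

Theorem~\ref{thm:approx}(i) follows by charging $\lfloor |X|/2\rfloor$ for each set $X$ of size at most $p$. Charging $|X|$ for every set of size at least $2$ gives another consequence.

\begin{corollary}
Deciding whether an oriented graph can be made acyclic by inverting sets whose sizes add up to at most $m$ is FPT with parameter $m$.
\end{corollary}

By~\cite{BHHRRS}, this problem becomes $W[1]$-hard if only one set may be inverted.

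\subsubsection{Methods and related work}

The proof of Theorem~\ref{thm:general}, in Section~\ref{sec:algo}, starts as in~\cite{Chen}. Iterative compression~\cite{RSV} gives a small set of terminals meeting all directed cycles, and we guess their order. From there on, it is different. We cut the remaining acyclic digraph into consecutive parts and solve each part recursively. Superadditivity ensures that the partial solutions can be combined at no extra cost. If they do not fit together, we learn a constraint on one part and solve this part again. By always choosing the first or the last solution along an acyclic ordering, we ensure that after a bounded number of rounds we have found a solution, a vertex of a solution, or a finer partition.

Several ingredients have precedents. Pushing a solution along an acyclic ordering is used by Kratsch et al.~\cite{KPPW} for multicuts. Learning constraints from failed candidates is the principle of the progressive algorithms of Fabia\'nski et al.~\cite{FPST}. Our bound on the number of rounds is close in spirit to the anti-isolation lemma of Pilipczuk and Wahlstr\"om~\cite{PW}.

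The threshold between $p=3$ and $p=4$ has an analogue for cut problems in which arcs are deleted in bundles. These problems are hard when a bundle may consist of two unrelated arcs, as shown by Marx and Razgon~\cite{MR}, and are solved by the flow augmentation of Kim et al.~\cite{KKPW} when the arcs of each bundle are suitably linked. Our first reduction, in Section~\ref{sec:hard}, uses the same source of hardness. The algorithms of~\cite{KKPW} delete arcs and do not address the cycles created by reversals; we do not use them.

\section{Notations and definitions}

The subdigraph of $D$ induced by $S$ is denoted by $D\ind S$. All paths are directed, and a path may consist of a single vertex. We say that $a$ {\bf reaches} $b$ if there is a path from $a$ to $b$. An {\bf acyclic ordering} is a linear ordering of the vertices in which all arcs go forward. A set $A$ of vertices is {\bf initial} if no arc enters it, and $A$ {\bf splits} a set $S$ if both $S\cap A$ and $S\setminus A$ are non-empty.

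A {\bf family} $\X$ is a finite multiset of vertex sets, each of size at least $2$, and $V(\X)$ is the union of its members. The digraph $\Inv(D;\X)$ arises from $D$ by reversing each arc whose two ends lie together in an odd number of members of $\X$. In particular, an arc with an end outside $V(\X)$ is not reversed. The family is {\bf decycling} if $\Inv(D;\X)$ is acyclic. We also use these definitions for auxiliary digraphs, which may have digons.

The {\bf trace} $\X\ind S$ of $\X$ on $S$ consists of the sets $X\cap S$, for $X\in\X$, that have size at least $2$.

\begin{observation}\label{obs:trace}
Let $c$ be a superadditive cost on $D$, and let $\X$ be a family.
\begin{enumerate}[label=(\roman*)]
\item $\Inv(D\ind S;\X\ind S)=\Inv(D;\X)\ind S$ for every $S\subseteq V(D)$.
\item If $S_0,\dots,S_q$ are pairwise disjoint, then $\sum_{i=0}^q c(\X\ind{S_i})\leq c(\X)$.
\item $|\X|\leq c(\X)$ and $|V(\X)|\leq 3c(\X)$.
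\end{enumerate}
\end{observation}
\begin{proof}
The first two statements follow from the definitions. For the third, a set $X$ of size at least $2$ contains $\lfloor |X|/2\rfloor$ disjoint pairs, so $c(X)\geq\lfloor |X|/2\rfloor\geq\max\{1,|X|/3\}$.
\end{proof}

The {\bf characteristic vector} of a vertex $v$ in $\X=(X_1,\dots,X_k)$ is the vector $\mathbf x_v\in\mathbb F_2^k$ whose $i$th coordinate is $1$ if and only if $v\in X_i$. An arc $uv$ is reversed exactly when $\mathbf x_u\cdot\mathbf x_v=1$. This point of view is standard; see for instance~\cite{APSSW}.

\section{An FPT algorithm for superadditive costs}\label{sec:algo}

In this section, we prove Theorem~\ref{thm:general}. Subsection~\ref{ssec:inst} introduces the problem that is solved recursively, and Subsection~\ref{ssec:rounds} gives a counting lemma. The main step is in Subsection~\ref{ssec:split}, and the algorithm is assembled in Subsection~\ref{ssec:assemble}. The cost $c$ is fixed throughout.

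\subsection{Instances with terminals}\label{ssec:inst}

An {\bf instance} is a tuple $(D,Z,U,m,h)$, where $D$ is a digraph, $Z=(z_1,\dots,z_r)$ is a sequence of distinct vertices such that $D-Z$ is acyclic, $U\subseteq V(D)$, and $m,h$ are non-negative integers. The vertices of $Z$ are the {\bf terminals}, those of $U$ are {\bf usable}, and $h$ is the {\bf depth}. The {\bf support} of a family $\X$ is $V(\X)\setminus Z$. A {\bf solution} is a family $\X$ such that
\begin{itemize}
\item $V(\X)\subseteq U$, $c(\X)\leq m$, and the support of $\X$ has size at most $h$;
\item $\Inv(D;\X)$ has an acyclic ordering in which $z_1,\dots,z_r$ appear in this order.
\end{itemize}
To {\bf solve} an instance is to return a solution or to report correctly that there is none.

We fix integers $n,K\geq 2$, and only consider instances with at most $n$ vertices, $m\leq K$ and $r+h\leq K$. The letter $g$ stands for a quantity of the form $2^{2^{O(K\log K)}}$, not necessarily the same at each occurrence. A {\bf subcall} consists in solving an instance of smaller depth whose usable non-terminals are among those of the current instance.

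Let $G$ be an acyclic digraph and let $\lo,\up\colon V(G)\to\{0,\dots,r\}$. A family $\Y$ is {\bf $(\lo,\up)$-good} in $G$ if $\Inv(G;\Y)$ is acyclic and $\lo(a)\leq\up(b)$ whenever $a$ reaches $b$ in $\Inv(G;\Y)$. One should think of $\lo(v)$ and $\up(v)$ as bounds on the number of terminals that precede $v$.

\begin{lemma}\label{lem:local}
Given $G$, $\lo$, $\up$, a set $R\subseteq V(G)$ and integers $m',h'$, one can construct an instance of depth $h'$, with $r$ terminals and usable set $R$, whose solutions are the $(\lo,\up)$-good families $\Y$ with $V(\Y)\subseteq R$, $c(\Y)\leq m'$ and $|V(\Y)|\leq h'$.
\end{lemma}
\begin{proof}
Add terminals $z_1,\dots,z_r$ to $G$. For each $v\in V(G)$, add the arc $z_{\lo(v)}v$ if $\lo(v)\geq1$, and the arc $vz_{\up(v)+1}$ if $\up(v)<r$. If $a$ reaches $b$ in $\Inv(G;\Y)$ and $\lo(a)>\up(b)$, then we get a non-trivial walk from some $z_i$ to some $z_j$ with $j\leq i$. Hence every solution is good.

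Conversely, let $\Y$ be good, and let $e(v)$ be the maximum of $\lo(a)$ over the vertices $a$ that reach $v$ in $\Inv(G;\Y)$. Then $\lo\leq e\leq\up$, and $e$ is non-decreasing along the arcs of $\Inv(G;\Y)$. Sort $V(G)$ by $e$, breaking ties by an acyclic ordering of $\Inv(G;\Y)$, and insert each $z_i$ between the vertices with $e<i$ and those with $e\geq i$. This ordering is as required.
\end{proof}

\subsection{Bounding the number of rounds}\label{ssec:rounds}

The next lemma limits how often a family that comes later in an acyclic ordering can separate a vertex that an earlier family did not.

\begin{lemma}\label{lem:rounds}
Let $G$ be a digraph with an acyclic ordering $<$, let $\lo\colon V(G)\to\{0,\dots,r\}$, and set $s(v)=\max\{\lo(a)\mid a\text{ reaches }v\text{ in }G\}$. Let $\Y^1,\dots,\Y^T$ be families, and set $G^t=\Inv(G;\Y^t)$. Suppose that the following hold.
\begin{enumerate}[label=(\alph*)]
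\item The function $s$ is constant on each $V(\Y^t)$.
\item If $t<t'$, then every vertex of $V(\Y^t)$ precedes every vertex of $V(\Y^{t'})$.
\item For each $t<T$, there are a vertex $b_t$ and an integer $\ell_t\in[r]$ such that $b_t$ is reached from $\{a\mid\lo(a)\geq\ell_t\}$ in $G^t$, but in no $G^{t'}$ with $t'>t$.
\end{enumerate}
Then $T\leq r|V(\Y^T)|+1$.
\end{lemma}
\begin{proof}
For $t<T$, let $P_t$ be a path in $G^t$ from a vertex $a_t$ with $\lo(a_t)\geq\ell_t$ to $b_t$. We first show that $P_t$ contains a vertex $x_t\in V(\Y^T)$ such that the part of $P_t$ from $x_t$ to $b_t$ is a path of $G$.

If $P_t$ avoids $V(\Y^t)$, then it is a path of $G$. By (c), it is not a path of $G^T$, so it meets $V(\Y^T)$, as desired. Otherwise, let $w$ be its last vertex in $V(\Y^t)$. By (a), the function $s$ is non-decreasing along the arcs of $G^t$, so $s(w)\geq\ell_t$. Thus $G$ has a path to $w$ from a vertex $a$ with $\lo(a)\geq\ell_t$. Following it by the part of $P_t$ after $w$ gives a path of $G$ from $a$ to $b_t$. By (c), this path contains a vertex $x_t\in V(\Y^T)$. By (b), we have $w<x_t$, so $x_t$ lies on $P_t$ after $w$, as desired.

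The part of $P_t$ from $x_t$ to $b_t$ is increasing for $<$. By (b), it therefore avoids $V(\Y^{t'})$ for every $t'<T$, and so it is a path of $G^{t'}$. Suppose that $(x_t,\ell_t)=(x_{t'},\ell_{t'})$ for some $t<t'<T$. Following $P_{t'}$ up to $x_t$ and then $P_t$, we see that $a_{t'}$ reaches $b_t$ in $G^{t'}$, which contradicts (c). So the $T-1$ pairs $(x_t,\ell_t)$ are distinct.
\end{proof}

\subsection{Finding a vertex of a solution}\label{ssec:split}

Consider an instance $(D,Z,U,m,h)$, and set $H=D-Z$. A {\bf chain partition} is a partition $(J_1,\dots,J_q)$ of $V(H)$ such that no arc goes from $J_j$ to $J_i$ with $i<j$. If $A$ is an initial set of $H\ind{J_j}$, then replacing $J_j$ by $A$ and $J_j\setminus A$ gives a new chain partition.

\begin{lemma}\label{lem:main}
Given an instance and a chain partition $(J_1,\dots,J_q)$ with $2\leq q\leq h$, one can find, in time $g\cdot n^{O(1)}$ and with at most $g\log n$ subcalls, either a solution or a list of at most $g$ items with the following properties. Each item is a vertex of $H$ or an initial set of some $H\ind{J_j}$. For every solution whose support $S$ meets all of $J_1,\dots,J_q$, the list contains a vertex of $S$, or an initial set of some $H\ind{J_j}$ that splits $S\cap J_j$.
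\end{lemma}
\begin{proof}
We describe a procedure that makes {\bf guesses} and {\bf records} items. The algorithm tries all sequences of guesses. It abandons a branch as soon as a step cannot be carried out or a loop exceeds the number of rounds stated below, and it checks any proposed solution. If no branch gives a solution, it returns all the recorded items.

Fix a solution $\X$ whose support $S$ meets every part, and set $S_j=S\cap J_j$. Assume that no recorded vertex lies in $S$, and that no recorded subset of $J_j$ splits $S_j$, for any $j$. It suffices to show that the branch in which all guesses are correct finds a solution.

Fix an acyclic ordering of $\Inv(D;\X)$ in which the terminals appear in order. For $v\in V(H)$, let $\lambda(v)$ be the number of terminals that precede $v$. Then $\lambda$ is non-decreasing along the arcs of $\Inv(H;\X\ind{V(H)})$. We first guess the family $\Y_0=\X\ind Z$ and the numbers $m_j=c(\X\ind{J_j})$ and $h_j=|S_j|$ for $j\in[q]$. Since $q\geq2$, we have $h_j<h$. By Observation~\ref{obs:trace},
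\begin{equation}\label{eq:budget}
c(\Y_0)+\sum_{j=1}^qm_j\leq m\qquad\text{and}\qquad\sum_{j=1}^qh_j\leq h.
\end{equation}

A {\bf context} is a sequence $(\Y_1,\dots,\Y_{j-1})$, with $j\in[q+1]$, in which each $\Y_i$ is a decycling family of $H\ind{J_i}$ satisfying $V(\Y_i)\subseteq U\cap J_i$, $c(\Y_i)\leq m_i$ and $|V(\Y_i)|\leq h_i$. For $v\in J_1\cup\dots\cup J_{j-1}$, let $e(v)$ be the largest $i$ such that $\Inv(D;\Y_1\cup\dots\cup\Y_{j-1})$ has a path from $z_i$ to $v$ containing no other terminal, and let $e(v)=0$ if there is no such $i$. Arcs between different parts are not reversed, so the values of $e$ on a part do not change when the context is extended. A {\bf complaint} is a vertex $v\in J_1\cup\dots\cup J_{j-1}$ with $\lambda(v)<e(v)$.

We define, by downward induction on $j$, a procedure $\Extend(\Y_1,\dots,\Y_{j-1})$ that either stops the whole algorithm with a solution or returns a complaint. The empty context has no complaint, so calling $\Extend$ on it yields a solution.

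\medskip\noindent{\bf The case $j=q+1$.}
Suppose that $D$ has an arc $vz_i$ with $v\in V(H)$ and $e(v)\geq i$. We record $v$. As $v\notin S$, this arc is not reversed by $\X$, so $\lambda(v)<i\leq e(v)$. We return the complaint $v$.

If there is no such arc, then $\Y=\Y_0\cup\dots\cup\Y_q$ is a solution. Indeed, its cost and support are within the bounds by~\eqref{eq:budget}. The digraph $\Inv(D;\Y)-Z$ is acyclic, because each part is acyclic and the arcs between parts go forward. The arcs between terminals are oriented as in $\Inv(D;\X)$. Thus sorting $V(H)$ by $e$ and inserting the terminals as in the proof of Lemma~\ref{lem:local} gives the required ordering.

\medskip\noindent{\bf The case $j\leq q$.}
Set $G=H\ind{J_j}$, and fix an acyclic ordering $<$ of $G$. For $v\in J_j$, let $\lo(v)$ be the maximum of $0$, of the indices $i$ with $z_iv\in A(D)$, and of the values $e(u)$ for the vertices $u\in J_1\cup\dots\cup J_{j-1}$ with $uv\in A(D)$. If the context is extended by a family $\Y_j$, then for every $b\in J_j$,
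\begin{equation}\label{eq:e}
e(b)=\max\{\lo(a)\mid a\text{ reaches }b\text{ in }\Inv(G;\Y_j)\}.
\end{equation}
For functions $\lo^*,\up^*$ on $J_j$ and a set $R\subseteq U\cap J_j$, let $\Test(\lo^*,\up^*,R)$ return a $(\lo^*,\up^*)$-good family $\Y$ in $G$ with $V(\Y)\subseteq R$, $c(\Y)\leq m_j$ and $|V(\Y)|\leq h_j$, and fail if there is none. By Lemma~\ref{lem:local}, this is one subcall. The family $\X\ind{J_j}$ shows that
\begin{equation}\label{eq:test}
\Test(\lo^*,\up^*,R)\text{ succeeds whenever }\lo^*\leq\lambda\leq\up^*\text{ on }J_j\text{ and }S_j\subseteq R.
\end{equation}
Note that $\lo\leq\lambda$ need not hold. The procedure has two phases.

\medskip\noindent{\it Phase 1: trying the earliest families.}
Define $s$ from $G$ and $\lo$ as in Lemma~\ref{lem:rounds}. The sets $\{v\in J_j\mid s(v)\leq i\}$, for $0\leq i<r$, are initial in $G$, and we record them. None of them splits $S_j$, so $s$ is constant on $S_j$. We guess its value, and let $R$ be the set of usable vertices of $J_j$ on which $s$ takes this value. Let $\up$ be the constant function $r$. We repeat the following round, which preserves the properties $S_j\subseteq R$ and $\lambda\leq\up$.
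\begin{enumerate}
\item If $\Test(\lo,\up,R)$ fails, go to Phase~2.
\item By binary search, find the shortest prefix $R^-$ of $R$, with respect to $<$, such that $\Test(\lo,\up,R^-)$ succeeds. Let $\Y$ be the family returned.
\item If $R^-\neq\emptyset$, let $y$ be its last vertex, and record $y$ and $\{v\in J_j\mid v\leq y\}$. Then $S_j$ lies entirely before $y$ or entirely after $y$, and we guess which. In the first case, replace $R$ by $R^-\setminus\{y\}$ and go to Phase~2. In the second case, replace $R$ by $R\setminus R^-$.
\item Call $\Extend(\Y_1,\dots,\Y_{j-1},\Y)$, and let $b$ be the complaint that it returns. If $b\notin J_j$, return $b$. Otherwise, set $\up(b)=e(b)-1$ and start a new round.
\end{enumerate}
Since $\Y$ is $(\lo,\up)$-good, \eqref{eq:e} shows that Step~4 decreases $\up(b)$. Hence the successive families used in Step~4 satisfy the hypotheses of Lemma~\ref{lem:rounds}, with $b_t$ the complaint of round $t$ and $\ell_t$ the value of $e(b_t)$ in that round. So Phase~1 has at most $rh+2$ rounds.

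\medskip\noindent{\it Phase 2: extracting a complaint from the latest families.}
When this phase begins, we have $S_j\subseteq R$ and $\lambda\leq\up$, and $\Test(\lo,\up,R)$ fails. From now on, $R$ and $\up$ do not change. Set $s'(v)=\min\{\up(b)\mid v\text{ reaches }b\text{ in }G\}$. We record the initial sets $\{v\in J_j\mid s'(v)\leq i\}$, for $0\leq i<r$. As before, $s'$ is constant on $S_j$. We guess its value, and let $R'$ be the set of vertices of $R$ on which $s'$ takes this value. Let $\lo'$ be the constant function $0$. We repeat the following round, which preserves the properties $S_j\subseteq R'$ and $\lo'\leq\lambda$.
\begin{enumerate}
\item By~\eqref{eq:test}, $\Test(\lo',\up,R')$ succeeds. By binary search, find the shortest suffix $R^+$ of $R'$ such that $\Test(\lo',\up,R^+)$ succeeds. Let $\Y$ be the family returned.
\item If $R^+\neq\emptyset$, let $y$ be its first vertex, and record $y$ and $\{v\in J_j\mid v\leq y\}$. By~\eqref{eq:test} and the minimality of $R^+$, the set $S_j$ does not lie entirely after $y$. So it lies entirely before $y$. Replace $R'$ by $R'\setminus R^+$.
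\item As $\Test(\lo,\up,R)$ fails, $\Y$ is not $(\lo,\up)$-good. Find $a$ and $b$ such that $a$ reaches $b$ in $\Inv(G;\Y)$ and $\lo(a)>\up(b)$. Record $a$, and guess whether $\lambda(a)\geq\lo(a)$. If so, set $\lo'(a)=\lo(a)$ and start a new round.
\item Otherwise, $\lambda(a)<\lo(a)$. As $a\notin S$, no arc entering $a$ is reversed by $\X$. In particular, $z_{\lo(a)}a$ is not an arc of $D$. So there is an arc $ua$ with $u\in J_1\cup\dots\cup J_{j-1}$ and $e(u)=\lo(a)$. Then $\lambda(u)\leq\lambda(a)<e(u)$, and we return the complaint $u$.
\end{enumerate}
To bound the number of rounds, apply Lemma~\ref{lem:rounds} to the converse of $G$, with the reverse ordering and with $r-\up$ in the role of $\lo$. The function $s$ of the lemma is then $r-s'$. If $a$ is the vertex found in round $t$, condition (c) holds with $b_t=a$ and $\ell_t=r-\lo(a)+1$. So Phase~2 has at most $rh+1$ rounds. This completes the description of $\Extend$.

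\medskip\noindent{\bf Running time.}
There are $2^{O(K^2)}$ possibilities for the initial guesses. Not counting its recursive calls, an execution of $\Extend$ guesses $O(K^2)$ bits, records $O(K^2)$ items and makes $O(K^2\log n)$ subcalls. It makes $O(K^2)$ recursive calls, and the recursion has at most $K+1$ levels. A branch thus contains $2^{O(K\log K)}$ executions of $\Extend$, and there are at most $g$ branches.
\end{proof}

\begin{corollary}\label{cor:hit}
Given an instance and a chain partition $(J_1,J_2)$, one can find, in time $g\cdot n^{O(1)}$ and with at most $g\log n$ subcalls, either a solution or a set $L$ of at most $g$ vertices with the following property. If the support of a solution meets both $J_1$ and $J_2$, then it meets $L$.
\end{corollary}
\begin{proof}
If $h<2$, take $L=\emptyset$. Otherwise, apply Lemma~\ref{lem:main} and put the listed vertices in $L$. For each listed set, refine the partition by this set and repeat, as long as there are at most $h$ parts. The lemma is applied at most $g^h$ times, which is again of the form $g$.

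Suppose that no solution is found, and let $S$ be the support of a solution that meets $J_1$ and $J_2$. Among the partitions considered whose parts all meet $S$, take one with the most parts. No set listed for it splits the intersection of $S$ with its part, since otherwise the refined partition would have at most $|S|\leq h$ parts and would have been considered. So a vertex of $S$ is listed.
\end{proof}

\subsection{Proof of the algorithmic results}\label{ssec:assemble}

It remains to find a first partition that splits the support. We try all the cuts of a balanced binary tree. This is affordable because the running time will be linear in the number of usable non-terminals, and most nodes of the tree contain few of them.

\begin{proposition}\label{prop:solve}
Every instance can be solved in time $g\cdot n^{O(1)}$.
\end{proposition}
\begin{proof}
Consider an instance $(D,Z,U,m,h)$, and set $N=|U\setminus Z|$. We first try all families of at most $m$ subsets of $U\cap Z$. This settles the cases $h=0$ and $N=0$, and lets us assume that no solution has empty support.

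Fix an acyclic ordering of $H=D-Z$. Build a binary tree whose nodes are subsets of $U\setminus Z$. The root is $U\setminus Z$, and the children of a node $I$ with $|I|\geq2$ are its first $\lceil|I|/2\rceil$ vertices and its remaining vertices. For each node $I$, set $U_I=(U\cap Z)\cup I$ and proceed as follows.
\begin{itemize}
\item If $|I|=1$, set $L=I$. Otherwise, cut the ordering of $H$ between the two children of $I$, and apply Corollary~\ref{cor:hit} to $(D,Z,U_I,m,h)$ with the resulting chain partition. This gives a solution or a set $L$.
\item For each $v\in L\cap I$ and each of the $r+1$ sequences $Z'$ obtained by inserting $v$ into $Z$, solve $(D,Z',U_I,m,h-1)$ recursively.
\end{itemize}
Any solution found is a solution of the given instance. Conversely, let $\X$ be a solution with support $S$, and let $I$ be the lowest node containing $S$. Then either $|I|=1$ or $S$ meets both children of $I$. So, unless a solution has already been found, some $v\in L\cap I$ belongs to $S$. Then $\X$ is a solution of one of the instances $(D,Z',U_I,m,h-1)$. This proves correctness. Note that neither $m$ nor $r+h$ increases in any subcall.

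Let $t(h,N)$ be the maximum running time over the instances with depth at most $h$ and at most $N$ usable non-terminals. The subcalls made for a node $I$ have at most $|I|$ usable non-terminals. Hence, for an absolute constant $d$, we have $t(0,N)\leq g\,n^d$, and for $h\geq1$,
\[
t(h,N)\leq g\,n^d+\sum_I g\log n\,\bigl(n^d+t(h-1,|I|)\bigr).
\]
Since $\sum_I(|I|+1)=O(N\log n)$, induction on $h$ gives
\[
t(h,N)\leq(N+1)\,(Cg\log^2n)^{h+1}\,n^d
\]
for an absolute constant $C$. The result follows, as $h\leq K$ and $(\log n)^{2K+2}\leq K^{O(K)}n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume $m\geq1$. Let $v_1,\dots,v_n$ be the vertices of $D$, and set $D_i=D\ind{\{v_1,\dots,v_i\}}$. We compute a decycling family $\X_i$ of $D_i$ of cost at most $m$ for $i=0,\dots,n$, starting with the empty family. By Observation~\ref{obs:trace}, if some $D_i$ has no such family, then neither has $D$.

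Given $\X_{i-1}$, set $Z=V(\X_{i-1})\cup\{v_i\}$. Then $|Z|\leq3m+1$ and $D_i-Z$ is acyclic. A family of cost at most $m$ is decycling for $D_i$ if and only if it is a solution of $(D_i,Z,V(D_i),m,3m)$ for some ordering of $Z$. We try all orderings, using Proposition~\ref{prop:solve} with $K=6m+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}(i) and of the FPT cases of Theorem~\ref{thm:dichotomy}]
Set $c(X)=\lfloor|X|/2\rfloor$ if $|X|\leq p$, and $c(X)=\infty$ otherwise. This cost is superadditive. Apply Theorem~\ref{thm:general} with $m=\lfloor p/2\rfloor k$. If $\inv^{\leq p}(D)\leq k$, then the algorithm finds a decycling family. Any family that it finds has at most $m$ members, each of size at most $p$. For $p\in\{2,3\}$ we have $m=k$, so it decides whether $\inv^{\leq p}(D)\leq k$. Finally, $\inv^{=2}=\inv^{\leq2}$.
\end{proof}

For $p=2$, this is another proof of the theorem of Chen et al.\ on {\sc Feedback Arc Set}, with a much worse dependence on $k$ than theirs.

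\begin{problem}
Can {\sc $(\leq3)$-Inversion} be solved in time $2^{k^{O(1)}}n^{O(1)}$?
\end{problem}

\section{Hardness results}\label{sec:hard}

An instance of {\sc Multicoloured Clique} is a graph $G$ with a partition $(V_1,\dots,V_s)$ of its vertices into non-empty sets, and the question is whether $G$ has a clique meeting every $V_i$. This problem is $W[1]$-hard with parameter $s$, as shown by Fellows et al.~\cite{FHRV}.

\subsection{\texorpdfstring{$W[1]$-hardness of {\sc $(\leq p)$-Inversion} for $p\geq4$}{W[1]-hardness for bounded size}}

Fix $p\geq4$ and set $q=\lfloor p/2\rfloor$. We use one reduction for both the exact and the approximate problem. A {\bf $q$-system} consists of variables $y$, each with a domain $[N_y]$, and of a list of {\bf groups}, each made of $q$ distinct variables. For each group and each pair of its variables, some pairs of values are declared {\bf compatible} in this group. An assignment of values to the variables {\bf satisfies} a group if all $\binom q2$ pairs of its variables receive compatible values, and {\bf breaks} it if no pair does.

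\begin{lemma}\label{lem:reduction}
Given a $q$-system with $k$ groups, one can construct in polynomial time an oriented graph $D$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\inv^{\leq p}(D)\leq k$ if and only if some assignment satisfies all groups;
\item some assignment breaks at most $\inv^{\leq p}(D)/q$ groups.
\end{enumerate}
\end{lemma}
\begin{proof}
To {\bf link} a vertex $v$ to a vertex $w$ is to add $pqk+1$ paths of length $2$ from $v$ to $w$, through new vertices. If we invert at most $qk$ sets of size at most $p$, then one of these new vertices lies in no set. So $v$ precedes $w$ in every acyclic ordering of the result.

An {\bf occurrence} is a pair $o=(y,\gamma)$, where $\gamma$ is a group containing the variable $y$. Order the variables arbitrarily, and order the $qk$ occurrences according to their variables, breaking ties arbitrarily. For each variable $y$, create vertices $x_{y,u}$ for $u\in[N_y]$, where the index $u$ is read modulo $N_y$. For each occurrence $o$ of $y$ and each $u\in[N_y]$, create two vertices $a_{o,u},b_{o,u}$ and the arc $a_{o,u}b_{o,u}$. Link $x_{y,u-1}$ to $a_{o,u}$, and link $b_{o,u}$ to $x_{y,u}$.

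Let $o=(y,\gamma)$ precede $o'=(y',\gamma')$, and let $u,u'$ be values of $y,y'$. We say that $(o,u)$ and $(o',u')$ {\bf clash} in each of the following cases:
\begin{itemize}
\item $y=y'$ and $u=u'$;
\item $y\neq y'$ and $\gamma\neq\gamma'$;
\item $\gamma=\gamma'$, and $u,u'$ are not compatible in $\gamma$.
\end{itemize}
For each clash, add the arc $b_{o,u}a_{o',u'}$ and also link $b_{o,u}$ to $a_{o',u'}$. This finishes the description of $D$.

Given an assignment $\phi$ and an occurrence $o$ of $y$, write $a_o=a_{o,\phi(y)}$ and $b_o=b_{o,\phi(y)}$. We call $a_ob_o$ a {\bf selected} arc, and we say that two occurrences clash if they clash with the values given by $\phi$. Thus two occurrences clash unless they belong to the same group and have compatible values in it.

Suppose first that $\phi$ satisfies all groups. For each group, invert the set of the $2q$ ends of its selected arcs. This set induces no other arc, so exactly the selected arcs are reversed. To obtain an acyclic ordering, treat the variables one after another. For a variable $y$ with $\phi(y)=u$, list the vertices $b_{o,u}$, then
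\[
x_{y,u},\ Q_{u+1},\ x_{y,u+1},\ \dots,\ Q_{u-1},\ x_{y,u-1},
\]
and then the vertices $a_{o,u}$. Here $Q_v$ lists the pairs $a_{o,v},b_{o,v}$ in the order of the occurrences $o$ of $y$, and the displayed sequence is the single vertex $x_{y,u}$ if $N_y=1$. All arcs and links go forward, and the middle vertices of the links can be inserted. Hence $\inv^{\leq p}(D)\leq k$.

Now let $\X$ be a decycling family of at most $qk$ sets of size at most $p$, and fix an acyclic ordering of $\Inv(D;\X)$. For each variable $y$, there is some $u$ such that $x_{y,u}$ does not come after $x_{y,u-1}$, since the indices are cyclic. Set $\phi(y)=u$. By the links, $b_o$ precedes $a_o$ for each occurrence $o$, and $b_o$ precedes $a_{o'}$ whenever $o<o'$ clash. In terms of characteristic vectors,
\begin{equation}\label{eq:triangular}
\mathbf x_{b_o}\cdot\mathbf x_{a_o}=1\ \text{ for all }o,\qquad
\mathbf x_{b_o}\cdot\mathbf x_{a_{o'}}=0\ \text{ whenever }o<o'\text{ clash}.
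\end{equation}

If $\phi$ breaks $\beta$ groups, then the $q\beta$ occurrences in these groups pairwise clash. By~\eqref{eq:triangular}, the matrix $(\mathbf x_{b_o}\cdot\mathbf x_{a_{o'}})$ indexed by these occurrences is triangular with unit diagonal. Its rank is at most $|\X|$, so $q\beta\leq|\X|$. This proves (ii) when $\inv^{\leq p}(D)\leq qk$, and (ii) is trivial otherwise.

Finally, suppose that $|\X|\leq k$. The $qk$ selected arcs are vertex-disjoint, and each lies in a member of $\X$. As $p\leq2q+1$, there are exactly $k$ members, each contains exactly $q$ selected arcs, and no selected arc lies in two members. Moreover, each member has at most one vertex besides the ends of its own selected arcs. So if $a_ob_o$ and $a_{o'}b_{o'}$ lie in the same member, then no other member contains both $b_o$ and $a_{o'}$. By~\eqref{eq:triangular}, $o$ and $o'$ do not clash. Hence the $q$ occurrences corresponding to each member form a satisfied group, and all $k$ groups are satisfied.
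\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(i) for $p\geq4$]
Consider an instance of {\sc Multicoloured Clique} with $s\geq q$. Take one variable with domain $V_i$ for each $i\in[s]$. Let the groups be all the $q$-sets of variables, and let two values be compatible if they are adjacent in $G$. As $q\geq2$, an assignment satisfies all groups if and only if its values form a clique. Apply Lemma~\ref{lem:reduction}(i), with $k=\binom sq$.
\end{proof}

\subsection{\texorpdfstring{Optimality of the ratio $\lfloor p/2\rfloor$}{Optimality of the ratio}}

We need two published results. The first is the Parameterized Inapproximability Hypothesis, proved under ETH by Guruswami, Lin, Ren, Sun and Wu. A {\bf binary CSP} consists of variables over a finite alphabet and of constraints, each of which gives the allowed pairs of values of two variables.

\begin{theorem}[Guruswami et al.~\cite{GLRSW}]\label{thm:pih}
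Assume ETH. There is a constant $\alpha>0$ such that no FPT algorithm, parameterized by the number of variables and constraints, distinguishes satisfiable binary CSPs from those in which every assignment violates at least an $\alpha$ fraction of the constraints.
\end{theorem}

A {\bf game} is a bipartite multigraph with sides $A,B$ and edge set $E$, together with a relation between labels of $a$ and labels of $b$ for each edge $ab$. Its {\bf value} is the largest fraction of edges whose relation is satisfied by one labelling of $A\cup B$. It is a {\bf projection game} if, on each edge $ab$, each label of $a$ is related to at most one label of $b$. Its {\bf $\ell$-fold repetition} has sides $A^\ell,B^\ell$ and edge set $E^\ell$. Its labels are $\ell$-tuples of labels, and an edge is satisfied if all its coordinates are.

\begin{theorem}[Rao~\cite{Rao}; in this form, Dinur and Steurer~\cite{DS}]\label{thm:rep}
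If a projection game has value at most $1-\eta$, then its $\ell$-fold repetition has value at most $(1-\eta^2/16)^\ell$.
\end{theorem}

The passage from games to $q$-systems below is a variant of Feige's multi-prover system~\cite{Feige}.

\begin{proof}[Proof of Theorem~\ref{thm:approx}(ii)]
Set $q=\lfloor p/2\rfloor$, and choose $\delta>0$ with $q\binom q2\delta<\epsilon$. Consider a binary CSP as in Theorem~\ref{thm:pih}; we may assume that each constraint allows some pair. Form the projection game that joins each constraint to its two variables. The labels of a constraint are its allowed pairs, the labels of a variable are its values, and an edge is satisfied if the two labels agree. The value is $1$ in the satisfiable case, and at most $1-\alpha/2$ in the other case. By Theorem~\ref{thm:rep}, a constant number of repetitions gives a game $(A,B,E)$ of value $1$ in the first case and at most $\delta$ in the second. It has polynomial size, and $|E|$ is bounded by a function of the parameter.

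We build a $q$-system with $k=|E|^q$ groups. For each $(a_1b_1,\dots,a_qb_q)\in E^q$, take the group formed by the variables
\[
y_i=(i;\,a_1,\dots,a_{i-1},b_i,a_{i+1},\dots,a_q),\qquad i\in[q].
\]
Variables with the same name in different groups are identified. A value of $y_i$ is a $q$-tuple giving a label to each vertex in its name. For $i<i'$, values of $y_i$ and $y_{i'}$ are compatible in this group if the $i$th entry of the value of $y_{i'}$, which labels $a_i$, and the $i$th entry of the value of $y_i$, which labels $b_i$, satisfy the edge $a_ib_i$. Let $D$ be given by Lemma~\ref{lem:reduction}.

If the game has value $1$, then a labelling that satisfies all edges gives an assignment that satisfies all groups. So $\inv^{\leq p}(D)\leq k$.

Suppose that the game has value at most $\delta$. Fix an assignment, indices $i<i'$, and the edges $a_jb_j$ for $j\neq i$. Then $y_i$ depends only on $b_i$, and $y_{i'}$ depends only on $a_i$. So the assignment defines a labelling of the game, and the values of $y_i$ and $y_{i'}$ are compatible for at most a $\delta$ fraction of the edges $a_ib_i$. Consequently, every assignment breaks at least $(1-\binom q2\delta)k$ groups. By Lemma~\ref{lem:reduction}(ii), we get $\inv^{\leq p}(D)\geq q(1-\binom q2\delta)k>(q-\epsilon)k$.

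An FPT algorithm distinguishing these two cases would contradict Theorem~\ref{thm:pih}.
\end{proof}

\subsection{\texorpdfstring{$W[1]$-hardness of {\sc $(=p)$-Inversion} for $p\geq3$}{W[1]-hardness for prescribed size}}

For inversions of prescribed size, the hardness has another cause. The arcs that have to be reversed will be evident, but each set must be completed by one more vertex, and these extra vertices interact.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(ii) for $p\geq3$]
Let $(G,(V_1,\dots,V_s))$ be an instance of {\sc Multicoloured Clique}, and set $k=2s$. For $i\in[s]$, let $O_i$ and $O_{s+i}$ be two copies of $V_i$. Their elements are {\bf options}. Indices in $[s]$ and the corresponding options are called {\bf left}, and the others {\bf right}. A left copy of $v\in V_i$ and a right copy of $v'\in V_j$ are in {\bf conflict} if $i=j$ and $v\neq v'$, or if $i\neq j$ and $vv'\notin E(G)$. Thus the instance is positive if and only if one can choose an option $o_i\in O_i$ for each $i\in[k]$ with no conflict.

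Let $C$ consist of all the options and of $k$ further vertices $a_1,\dots,a_k$. Take sets $B_1,\dots,B_k$ of size $p-2$, and sets $W_1,\dots,W_{k+1}$ of size $pk+1$, called {\bf walls}. The vertex set of $D$ is the disjoint union of the sets in the sequence
\begin{equation}\label{eq:sequence}
B_1,\ W_1,\ B_2,\ W_2,\ \dots,\ B_k,\ W_k,\ W_{k+1},\ C.
\end{equation}
We put all arcs from each set to each later set, with two exceptions for each $i\in[k]$: the arcs between $B_i$ and $a_i$ leave $a_i$, and there is no arc between $B_i$ and $O_i$. The only other arcs lie in $C$. For each left index $i$ and each right index $j$, they are the arcs from $O_i$ to $a_i$, the arcs from $a_j$ to $O_j$, the arc $a_ja_i$, and the arcs $oo'$ for the conflicting pairs $o\in O_i$, $o'\in O_j$. We show that $\inv^{=p}(D)\leq k$ if and only if there is a choice of options with no conflict.

Given such a choice, invert the $k$ sets $B_i\cup\{a_i,o_i\}$, which have size $p$. All arcs between different sets of~\eqref{eq:sequence} now go forward. An acyclic ordering of $C$ is given by the unchosen left options, the chosen right options, the $a_j$ with $j$ right, the $a_i$ with $i$ left, the chosen left options, and finally the unchosen right options. So $\inv^{=p}(D)\leq k$.

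Conversely, let $\X$ be a decycling family of at most $k$ sets of size $p$, and fix an acyclic ordering of $\Inv(D;\X)$. Each wall has a vertex outside $V(\X)$. So if two sets of~\eqref{eq:sequence} have a wall strictly between them, then all vertices of the first precede all vertices of the second. This determines the following products of characteristic vectors, for $b\in B_i$:
\begin{enumerate}[label=(\alph*)]
\item $\mathbf x_b\cdot\mathbf x_{a_j}=1$ if $j=i$, and $\mathbf x_b\cdot\mathbf x_{a_j}=0$ otherwise;
\item $\mathbf x_b\cdot\mathbf x_v=0$ if $v\in B_j\cup O_j$ for some $j\neq i$, or if $v\in W_{k+1}$;
\item $\mathbf x_w\cdot\mathbf x_{a_j}=0$ for all $w\in W_1\cup\dots\cup W_k$ and all $j$.
\end{enumerate}
Pick $b_i\in B_i$ for each $i$. By (a), we have $|\X|=k$, and $(\mathbf x_{b_i})_i$ and $(\mathbf x_{a_i})_i$ are dual bases of $\mathbb F_2^k$. By (b) and (c), the vector of every wall vertex is $\mathbf 0$, and the vector of every vertex of $B_i\cup O_i$ is $\mathbf 0$ or $\mathbf x_{a_i}$. By (a), it is $\mathbf x_{a_i}$ for the vertices of $B_i$.

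Thus a member of $\X$ that contains $a_i$ contains all $p-1$ vertices of $B_i\cup\{a_i\}$. As $2(p-1)>p$, no member contains two of the $a_i$. Each $a_i$ lies in some member, and there are $k$ members, so each $a_i$ lies in exactly one member $X_i$. The remaining vertex $o_i$ of $X_i$ has a non-zero vector, which must be $\mathbf x_{a_i}$. So $o_i\in O_i$.

If a left option $o_i$ and a right option $o_j$ were in conflict, then $(a_i,o_i,o_j,a_j,a_i)$ would be a directed cycle of $\Inv(D;\X)$. Hence the chosen options have no conflict. The construction takes polynomial time and $k=2s$, which concludes the proof.
\end{proof}

For even $p\geq4$, every oriented graph $D$ of order at least $p+2$ satisfies $\inv^{=p}(D)\leq(2p-2)(\fas(D)+1)$ by~\cite{BHHRRS}, so $\inv^{=p}$ has a constant-factor approximation in FPT time. It is shown in the same paper that no bound in terms of $\fas(D)$ holds for odd $p$. This leaves the following question.

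\begin{problem}
Let $p\geq3$ be odd. Can $\inv^{=p}$ be approximated within a constant factor in FPT time?
\end{problem}

\end{document}
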